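# Sparsifying random walks on directed graphs with BFS trees and a Metropolis walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadinejad, Peebles, Pyne, Sidford and Vadhan showed how to compute singular-value sparsifiers of Eulerian digraphs, and of their $\ell$-step random walks, in nearly linear time. They used these to approximate all cuts of the $\ell$-step walk on any strongly connected digraph. We give a short new proof. The sparsification algorithm uses breadth-first search and Metropolis steps, and its analysis quotes only two standard matrix tail bounds. The proof also removes a spectral gap assumption and corrects a degenerate case of the original cut theorem.

## 1. Introduction

### Statements

A weighted digraph on $[n]$ is a nonnegative matrix $A$, where $A_{uv}$ is the weight of $u\to v$. Write $A(S,T)=\sum_{u\in S,v\in T}A_{uv}$. The *margins* of $A$ are its row and column sums, which form diagonal matrices $D_r$ and $D_c$. Following [APPSV], $B$ is an *$\varepsilon$-singular-value (SV) approximation* of $A$, written $B\approx_\varepsilon A$, if for all $x,y\in\mathbb R^n$
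$$
|x^\top(B-A)y|\le\frac\varepsilon2\sqrt{x^\top(D_r-AD_c^+A^\top)x}\,\sqrt{y^\top(D_c-A^\top D_r^+A)y}. \tag{1}
$$

We call $A$ *Eulerian* if $D_r=D_c=:D$, and then discard isolated vertices. For Eulerian $A,B$ with the same $D$, put $A*B=AD^{-1}B$. The graph of the $\ell$-step walk is $A^{(\ell)}=A*\cdots*A=D(D^{-1}A)^\ell$.

Input graphs have $m$ edges and integer weights in $[1,U]$, and $0<\varepsilon<1$. All algorithms succeed with high probability (whp). In Theorems A and B, $\tilde O$ hides powers of $\log(nU\ell)$, with $\ell=1$ in Theorem A.

**Theorem A.** *Given a digraph $A$, we can compute in time $\tilde O(m)$ a reweighted subgraph $H\approx_\varepsilon A$ with $\tilde O(n/\varepsilon^2)$ edges.*

**Theorem B.** *Given an Eulerian digraph $A$ and $\ell\ge1$, we can compute in time $\tilde O(m+n/\varepsilon^2)$ a digraph $H\approx_\varepsilon A^{(\ell)}$ with $\tilde O(n/\varepsilon^2)$ edges.*

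Now let $G$ be strongly connected, with transition matrix $P$ and stationary distribution $\pi$. The matrix $Q=\operatorname{diag}(\pi)P$ is Eulerian, and $W=Q^{(\ell)}$ is the joint law of the two ends of a stationary $\ell$-step walk. An Eulerian $H$ of total weight 1 is its own stationary edge distribution. For such $H$ define
$$
\mathrm{Cut}_H(S)=H(S,S^c),\qquad \mathrm{Uncut}_H(S)=\tfrac12\big(H(S,S)+H(S^c,S^c)\big),
$$
and let $\mu_H(S)$ be the smaller of the two.

**Theorem C.** *Given $G,\ell,\varepsilon$ and a lower bound $s>0$ on $\min_v\pi_v$, we can compute in time $(m+n/\varepsilon^2)\operatorname{polylog}(U\ell/s)$ an Eulerian $H$ of total weight 1, with $n\varepsilon^{-2}\operatorname{polylog}(U\ell/s)$ edges, such that:*

1. *For all $S,T$ for which the right side is nonzero,*
$$|H(S,T)-W(S,T)|\le\frac\varepsilon2\sqrt{\mu_W(S)\mu_W(T)}. \tag{2}$$
2. *For every $S$, the values $\mathrm{Cut}_H(S)$ and $\mathrm{Uncut}_H(S)$ are within a factor $1\pm\varepsilon$ of $\mathrm{Cut}_W(S)$ and $\mathrm{Uncut}_W(S)$.*
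3. *If the right side of (2) is zero, then $H(S,T)$ is within a factor $1\pm\varepsilon s/(8nU)$ of $W(S,T)$. The two are equal if $G$ is Eulerian, or if $\pi$ is supplied exactly (at the cost of $O(n)$ exact operations on its entries).*

Theorem C is the main theorem of [APPSV] (their Theorem 1.3). Theorems A and B are the results behind it (their Theorem 1.11 and Section 4.6).

**A correction.** The original statement asserts (2) also when its right side is zero, without assuming that $\pi$ is known. We do not prove that version. Taking $T=[n]$, it forces $H$ to have stationary distribution exactly $\pi$. Section 6.1 shows that this is impossible for any algorithm whose output weights have polylogarithmically many bits, including the algorithm of [APPSV]. Part 3 is the repair.

### Previous proofs

The proof in [APPSV] toggles edge-disjoint cycles inside the pieces of a nearly linear time expander decomposition. For walks it also imports a square sparsifier and a theorem on approximate Schur complements. It tracks a singular-value gap through the computation in order to round small weights. Its version of Theorem B therefore assumes such a gap.

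Two later papers obtain sparser SV approximations:

- Lau, Wang and Zhou [LWZ] get $O(n\varepsilon^{-2}\log^5n)$ edges in polynomial time, using expander decomposition and a matrix discrepancy walk.
- Anand [An] gets the best known bound, $O(n\varepsilon^{-2}\log n)$, with a nearly linear time algorithm for unweighted inputs. It uses resistance decompositions, expander pruning, Laplacian solvers and convex projections.

Neither gives an algorithm for Theorem B or C. For the weaker notion of Eulerian sparsification, the best nearly linear time algorithms [JSSTZ, PSZZ] use resistance decompositions and electrical flows.

### What is new

The proof rests on two ideas.

1. **Short cycles need not be disjoint.** Adding $\pm1$ alternately around a short cycle preserves degrees and causes little error [CGP+]. Finding many *edge-disjoint* short cycles quickly is difficult, but BFS trees supply overlapping ones for free. A Metropolis walk signs them so that the overlaps cancel.
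2. **Constant accuracy is enough.** Our halving step writes a graph as the exact average of two sparser approximations. Iterating gives an unbiased sampler with constant error. Unbiased samplers can be multiplied, and averaging reduces the error to $\varepsilon$.

As a result, Theorems A and B need no expander decomposition, resistance computation, linear solver or gap assumption. Theorem C additionally calls the stationary distribution algorithm that [APPSV] also calls, only to reduce to the Eulerian case.

We do not optimize logarithms. For polynomially bounded weights, Theorem A gives $O(n\varepsilon^{-2}\log^{10}n)$ edges, against $O(n\varepsilon^{-2}\log^{20}n)$ for the algorithm of [APPSV]. Our running time has more logarithmic factors than theirs.

## 2. Four rules for SV approximation

Fix $L=\lceil C\log(2nU\ell/\varepsilon)\rceil$ for a large constant $C$. In the proofs, $\tilde O$ hides powers of $L$; Section 6.2 removes the resulting $\log(1/\varepsilon)$ factors. There will be $(nL)^{O(1)}$ bad events, each of probability at most $n^{O(1)}e^{-L}$, so whp none occurs.

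We use two bounds for real $N\times N$ matrices [Tr, Theorems 1.5 and 1.3, the latter applied to symmetric dilations].

- **(G)** If $\|\sum_jM_j^\top M_j\|\le\nu$ and $\|\sum_jM_jM_j^\top\|\le\nu$, and the $\gamma_j$ are independent standard normals, then $\Pr[\|\sum_j\gamma_jM_j\|>\sqrt{2\nu L}]\le2Ne^{-L}$.
- **(H)** If $Y_1,\dots,Y_k$ are independent with mean zero and $\|Y_i\|\le c$, then $\Pr[\|\frac1k\sum_iY_i\|>\delta]\le2Ne^{-k\delta^2/(8c^2)}$.

View $A$ as a bipartite graph, with an edge of weight $A_{uv}$ between the left vertex $u$ and the right vertex $v'$. For functions $f,g$ on these $2n$ vertices and a matrix $Z$, put
$$
\mathcal E_A(f)=\sum_{u,v}A_{uv}(f_u-f_{v'})^2,\qquad Z[f,g]=\sum_{u,v}Z_{uv}f_ug_{v'}.
$$
Let $\|Z\|_A$ be the least $c$ such that $2|Z[f,g]|\le c\sqrt{\mathcal E_A(f)\mathcal E_A(g)}$ for all $f,g$, or $\infty$ if there is none.

The value $Z[f,g]$ ignores the right half of $f$ and the left half of $g$. Minimizing the two energies over these halves gives the two quadratic forms in (1). Hence
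$$B\approx_\varepsilon A\iff\|B-A\|_A\le\varepsilon .$$
Taking $f$ or $g$ constant shows that $B$ then has the same margins as $A$.

Modulo functions of zero energy, $\mathcal E_A$ is the squared norm of a Euclidean space $\mathcal H_A$ of dimension at most $2n$. When finite, $\|Z\|_A$ is twice the operator norm of the bilinear form $Z[\cdot,\cdot]$ on $\mathcal H_A$.

**Lemma 1.** *The following hold for nonnegative matrices.*

- *(a) If $B_i\approx_\varepsilon A_i$ and $c_i\ge0$, then $\sum c_iB_i\approx_\varepsilon\sum c_iA_i$.*
- *(b) If $B'\approx_\delta B$ and $B\approx_\varepsilon A$, then $B'\approx_{(1+\delta)(1+\varepsilon)-1}A$.*
- *(c) If $A,B$ are Eulerian with the same $D$, and $\tilde A\approx_\varepsilon A$ and $\tilde B\approx_\varepsilon B$, then $\tilde A*\tilde B\approx_{\varepsilon+\varepsilon^2/2}A*B$.*
- *(d) If $\mathbb EX=A$ and always $X\approx_7A$, then whp the average of $\lceil400L/\delta^2\rceil$ independent copies of $X$ is a $\delta$-SV approximation of $A$.*

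Rules (a)–(c) appear in [APPSV]. Our proof of (c) is a telescoping argument of the kind used in [CHLTW].

*Proof.* (a) The energy is linear in $A$, so this is Cauchy–Schwarz.

(b) Equal margins give $\mathcal E_B(f)-\mathcal E_A(f)=-2(B-A)[f,f]$. Therefore
$$(1-\varepsilon)\mathcal E_A\le\mathcal E_B\le(1+\varepsilon)\mathcal E_A, \tag{3}$$
and $\|B'-A\|_A\le(1+\varepsilon)\delta+\varepsilon$.

(c) Replace each matrix $M$ by $D^{-1/2}MD^{-1/2}$. Then $*$ becomes the ordinary product, and the quadratic forms in (1) become
$$\alpha_A(x)=|x|^2-|A^\top x|^2,\qquad\beta_A(y)=|y|^2-|Ay|^2 .$$
They are nonnegative, and they telescope:
$$\alpha_{AB}(x)=\alpha_A(x)+\alpha_B(A^\top x),\qquad\beta_{AB}(y)=\beta_A(By)+\beta_B(y).$$
With $Y=\tilde A-A$ and $Z=\tilde B-B$, the error is $YB+AZ+YZ$. By Cauchy–Schwarz,
$$
|x^\top(YB+AZ)y|\le\frac\varepsilon2\Big(\sqrt{\alpha_A(x)\beta_A(By)}+\sqrt{\alpha_B(A^\top x)\beta_B(y)}\Big)\le\frac\varepsilon2\sqrt{\alpha_{AB}(x)\beta_{AB}(y)}.
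$$
Since $\alpha,\beta\le|\cdot|^2$, we also have $|Y^\top x|\le\frac\varepsilon2\sqrt{\alpha_A(x)}$ and $|Zy|\le\frac\varepsilon2\sqrt{\beta_B(y)}$. So $|x^\top YZy|\le\frac{\varepsilon^2}4\sqrt{\alpha_{AB}(x)\beta_{AB}(y)}$.

(d) Apply (H) on $\mathcal H_A$ to the forms $2(X-A)$, with $c=7$. ∎

## 3. Halving a graph

We need two elementary tools. The first is classical ball growing [Aw].

**Lemma 2.** *In linear time, we can partition the edges of an $N$-vertex graph into pieces, each with a rooted spanning tree of depth at most $1+\log_2N$. The trees have at most $2N$ edges in total.*

*Proof.* Let $B_j$ be the ball of radius $j$ about any vertex. Take the least $j\ge0$ with $|B_{j+1}|\le2|B_j|$, so that $2^j\le|B_j|\le N$. The edges meeting $B_j$ form a piece. It is spanned by the BFS tree of $B_{j+1}$, which has fewer than $2|B_j|$ edges. Delete $B_j$ and repeat. ∎

The second is a crude form of the Gaussian fixed point walk of Liu, Sah and Sawhney [LSS]. See [AA, AT] for sharper walks of this type.

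**Lemma 3.** *Let $x_1,\dots,x_m\in\mathbb R^N$ have length at most 1. In time $O(L(N+m+\sum_i\operatorname{nnz}x_i))$ we can compute a random $\xi\in\{0,\pm1\}^m$ such that:*

- *$\sum_i\xi_ix_i$ is a sum of $8L$ standard Gaussian vectors, not necessarily independent;*
- *with probability at least $1-me^{-L}$, no $\xi_i$ is zero.*

*Proof.* Let $p$ be the standard Gaussian density. Start with $\xi=0$ and make $4L$ passes. A pass draws a fresh standard Gaussian $\gamma\in\mathbb R^N$ and visits each $i$ with $\xi_i=0$ once. At $i$ it picks a uniform sign $\eta$. With probability $\min\{1,p(\gamma+\eta x_i)/p(\gamma)\}$, it sets $\xi_i=\eta$ and $\gamma\leftarrow\gamma+\eta x_i$.

Each step preserves $p$, because the probability flow between $\gamma$ and $\gamma+x_i$ is $\frac12\min\{p(\gamma),p(\gamma+x_i)\}$ in both directions. The list of indices to visit is fixed before $\gamma$ is drawn. So the contribution of a pass to $\sum\xi_ix_i$, namely $\gamma_{\rm end}+(-\gamma_{\rm start})$, is a sum of two standard Gaussians.

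The density ratio equals $\exp(-\eta\langle\gamma,x_i\rangle-|x_i|^2/2)$, which is at least $e^{-1/2}$ for one of the two signs. Each attempt thus succeeds with probability above $1/4$, whatever the past. Finally, $(3/4)^{4L}\le e^{-L}$. ∎

Real numbers are used only for these coin flips, and computing their biases to $O(L)$ bits changes the output with negligible probability.

The next lemma is the heart of the proof. Set $t=2^{13}L^7$.

**Lemma 4.** *Let $A$ be a 0/1 matrix with edge set $E$. In time $\tilde O(|E|+n)$ we can find, whp, a matrix $Z$ supported on $E$ such that:*

- *all entries of $Z$ are multiples of $1/t$ in $[-1,1]$;*
- *$Z_e=\pm1$ for all but at most $4nt$ edges $e\in E$;*
- *$\|Z\|_A\le1/(2L)$.*

The trees below form a spanner bundle, as in [KX]. The variance is bounded by recentring and projecting, as in [JSSTZ, An].

*Proof.* We work in the bipartite graph and identify matrices supported on $E$ with vectors in $\mathbb R^E$.

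**Cycles.** For $i=1,\dots,t$, apply Lemma 2 to $E\setminus(F_1\cup\dots\cup F_{i-1})$, and let $F_i$ be the set of tree edges. All trees have depth at most $L$. Put $F=\bigcup F_i$ and $R=E\setminus F$. Then $|F|\le4nt$.

In round $i$, an edge $e\in R$ closes an even cycle with the tree of its piece. Let $c_{e,i}\in\mathbb R^E$ alternate between $+1$ and $-1$ around this cycle, with $+1$ on $e$. It has zero margins. The average
$$c_e=\frac1t\sum_{i=1}^tc_{e,i}$$
equals $1$ on $e$, equals $\pm1/t$ on at most $2Lt$ edges of $F$, and vanishes elsewhere.

**Signs.** Let $\Sigma=\operatorname{diag}(\sigma_a)$, where $\sigma_a=2$ for $a\in R$ and $\sigma_a=2\sqrt{L/t}$ for $a\in F$. The vectors $x_e=\Sigma^{-1}c_e$ satisfy $|x_e|^2\le\frac14+\frac12$. Apply Lemma 3 to them, and put
$$w^*=\sum_{e\in R}\xi_ex_e,\qquad Z=\Sigma w^*=\sum_{e\in R}\xi_ec_e .$$
The entries of $Z$ are multiples of $1/t$, and whp $Z_e=\xi_e=\pm1$ on $R$. Whp all coordinates of the $8L$ Gaussians that sum to $w^*$ are at most $\sqrt{2L}$ in absolute value. Then for $a\in F$,
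$$|Z_a|\le2\sqrt{L/t}\cdot8L\sqrt{2L}\le1 .$$

**Error.** For an edge $a=uv'$, write $\nabla_ag=g_{v'}-g_u$, and let $r_i(a)$ be the root of its piece in round $i$. If $c\in\mathbb R^E$ has zero margins, then for any constant $\theta$,
$$c[f,g]=\sum_{a=uv'}c_a\,(f_u-\theta)\,\nabla_ag,$$
since the extra terms depend on only one endpoint of $a$. Apply this to $c_{e,i}$ with $\theta=f_{r_i(e)}$, and average over $i$. By linearity, every $w$ in $\mathcal V=\operatorname{span}\{x_e\}$ satisfies
$$(\Sigma w)[f,g]=\sum_aw_a\,\sigma_a\phi_a(f)\,\nabla_ag, \tag{4}$$
where
$$
\phi_a(f)=f_u-f_{r_i(a)}\quad(a\in F_i),\qquad\phi_a(f)=\frac1t\sum_{i=1}^t\big(f_u-f_{r_i(a)}\big)\quad(a\in R).
$$

In the first case $\phi_a(f)$ is a sum of differences along one path of length at most $L$, so $\phi_a(f)^2\le L\,\mathcal E_A(f)$. In the second case it is an average over $t$ edge-disjoint paths of length at most $L$, so $\phi_a(f)^2\le(L/t)\,\mathcal E_A(f)$. In both cases, viewing $\phi_a$ as a vector of $\mathcal H_A$,
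$$|\sigma_a\phi_a|^2\le\nu:=4L^2/t .$$

For $w\in\mathcal V$, let $M(w)$ be the operator on $\mathcal H_A$ with $\langle f,M(w)g\rangle=(\Sigma w)[f,g]$. Fix $g$. By (4), the map $w\mapsto M(w)g$ is the restriction to $\mathcal V$ of the linear map on $\mathbb R^E$ whose columns are $(\nabla_ag)\sigma_a\phi_a$. That map has squared Frobenius norm at most $\nu\,\mathcal E_A(g)$, and restriction cannot increase this norm. So for an orthonormal basis $(w_j)$ of $\mathcal V$,
$$\sum_j|M(w_j)g|^2\le\nu\,\mathcal E_A(g).$$
This says that $\|\sum_jM(w_j)^\top M(w_j)\|\le\nu$. The construction is symmetric in left and right, so also $\|\sum_jM(w_j)M(w_j)^\top\|\le\nu$.

Let $\Pi$ be the orthogonal projection onto $\mathcal V$. For a standard Gaussian $\gamma$ we have $M(\Pi\gamma)=\sum_j\langle\gamma,w_j\rangle M(w_j)$. By (G), this has norm at most $\sqrt{2\nu L}$ whp. Since $w^*=\Pi w^*$ is a sum of $8L$ such vectors $\Pi\gamma$, a union bound gives, whp,
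$$\|Z\|_A=2\|M(w^*)\|\le16L\sqrt{2\nu L}=\frac1{2L}.\qquad∎$$

## 4. Sparsifying graphs and walks

**Lemma 5.** *Let $A$ be a nonnegative integer matrix with at most $m$ nonzero entries, each of at most $b=\tilde O(1)$ bits. After preprocessing that takes time $\tilde O(m+n)$ and succeeds whp, we can draw independent copies of a random matrix $X\ge0$ in time $\tilde O(n)$ each. It satisfies $\mathbb EX=A$. It always satisfies $X\approx_1A$ and has $O(bntL)$ nonzero entries, all multiples of $1/t$.*

*Proof.* By Lemma 1(a) we may treat each binary digit separately, so let $A$ be a 0/1 matrix.

We build a complete binary tree of matrices with root $A$. A node at depth $j$ has the form $2^jA'+A''$. Here $A'$ is a 0/1 matrix with at most $m/2^j$ ones, and $A''\ge0$ has at most $4ntj$ nonzero entries, all multiples of $1/t$. Apply Lemma 4 to $A'$, and give the node the two children
$$2^j(A'\pm Z)+A''.$$

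The children again have the required form. Indeed, all but $4nt$ entries of $A'\pm Z$ are 0 or 2, and we move the exceptions into $A''$. Since $Z$ has zero margins, the number of 2s is at most half the number of ones in $A'$.

Each node is the average of its children. By Lemma 1(a), each child is a $1/(2L)$-SV approximation of its parent.

Stop at the first depth $J$ with $m/2^J\le n$. Then $J\le L$, and each level costs $\tilde O(m+n)$. Let $X$ be a uniformly random leaf. Its mean is $A$, and by Lemma 1(b) its error is at most $(1+\frac1{2L})^L-1<1$. ∎

**Proof of Theorem A.** If $m\le n/\varepsilon^2$, return $A$. Otherwise average $\lceil400L/\varepsilon^2\rceil$ samples from Lemma 5 and apply Lemma 1(d). The result has $O(n\varepsilon^{-2}L^9\log(2U))$ edges. It is a subgraph, because $X\ge0$ and $\mathbb EX=A$. ∎

For products we combine this sampler with a random coupling at each intermediate vertex. Unbiased couplings of this kind were used for vertex elimination in [CKK+].

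**Lemma 6.** *Let $A,B$ be Eulerian integer matrices with the same $D=\operatorname{diag}(d)$. Suppose each has at most $m$ nonzero entries, of $\tilde O(1)$ bits. Let $0<\delta<1$ and $k=\lceil400L/\delta^2\rceil$. In time $\tilde O(m+n/\delta^2)$ we can compute, whp, a digraph $H\approx_\delta A*B$ with $\tilde O(n/\delta^2)$ edges, whose weights are multiples of $1/(tk)$.*

*Proof.* Use Lemma 5 to draw $X$ for $A$ and, independently, $Y$ for $B$. Both have margins $d$. So $\mathbb E[X*Y]=A*B$, and $X*Y\approx_{3/2}A*B$ by Lemma 1(c).

Write $X*Y=\sum_v\Gamma_v$ with $\Gamma_v=xy^\top/d_v$, where $x$ is column $v$ of $X$ and $y$ is row $v$ of $Y$. Cut the cycle $\mathbb Z/td_v\mathbb Z$ into arcs $I_u$ of lengths $tx_u$, and separately into arcs $J_w$ of lengths $ty_w$. For a uniformly random shift $\theta$, put
$$(K_v)_{uw}=|I_u\cap(J_w+\theta)|/t .$$
Then $K_v$ has margins $x,y$ and mean $\Gamma_v$. It has at most $\operatorname{nnz}x+\operatorname{nnz}y$ nonzero entries, which we find by merging the two lists of arcs.

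Given $f,g$, let $\bar f=\sum_ux_uf_u/d_v$ and $\bar g=\sum_wy_wg_{w'}/d_v$. Since the mean minimizes squared deviation,
$$
\sum_ux_u(f_u-\bar f)^2\le\mathcal E_{\Gamma_v}(f),\qquad\sum_wy_w(g_{w'}-\bar g)^2\le\mathcal E_{\Gamma_v}(g). \tag{5}
$$
Also $(K_v-\Gamma_v)[f,g]=\sum_{u,w}(K_v)_{uw}(f_u-\bar f)(g_{w'}-\bar g)$. Cauchy–Schwarz and (5) give $K_v\approx_2\Gamma_v$ for every shift.

Thus $K=\sum_vK_v$ has mean $A*B$, and Lemma 1(a,b) gives $K\approx_7A*B$ always. It has $\tilde O(n)$ nonzero entries and takes time $\tilde O(n)$ to draw. Average $k$ independent copies and apply Lemma 1(d). ∎

**Proof of Theorem B.** Start from $H=D=A^{(0)}$. Binary powering reaches $A^{(\ell)}$ in at most $L$ steps of the form $H\leftarrow H*H$ or $H\leftarrow H*A$. Perform each step by Lemma 6 with $\delta=\varepsilon/(5L^2)$.

After $j$ steps the weights are multiples of $(tk)^{-j}$ and are at most $nU$. After a common scaling, both factors therefore have integer entries of $\tilde O(1)$ bits, as Lemma 6 requires.

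Let $e_j$ be the error after $j$ steps, so $e_0=0$. By Lemma 1(b,c),
$$e_{j+1}\le e_j+e_j^2/2+\delta\,(1+e_j+e_j^2/2).$$
If $e_j\le3L\delta$, then $e_j^2/2\le\delta$ and the bracket is at most 2, so $e_{j+1}\le e_j+3\delta$. By induction, the final error is at most $3L\delta\le\varepsilon$. ∎

## 5. Cuts of walks on arbitrary digraphs

Put $\kappa=s/(nU)$. Every nonzero entry of $Q$ is at least $\kappa$, and $n\le1/s$.

**Lemma 7.** *For all $S,T$, the number $p=W(S,T^c)+W(S^c,T)$ is either $0$ or at least $\kappa$. In particular, $\mu_W(S)$ is either $0$ or at least $\kappa/2$.*

*Proof.* Let $V_0,\dots,V_\ell$ be a stationary walk, so that $p=\Pr[1_S(V_0)\ne1_T(V_\ell)]$. Let $g_i=P^i1_T$. If $g_\ell$ is 0/1-valued, then $p=\pi\{v:1_S(v)\ne g_\ell(v)\}$, which is $0$ or at least $s$.

Otherwise take the least $i$ such that $0<g_i(v)<1$ for some $v$. Since $g_{i-1}$ is 0/1-valued, both $\pi_vg_i(v)$ and $\pi_v(1-g_i(v))$ are nonzero sums of entries of $Q$. Given $V_{\ell-i}=v$, the endpoints $V_0$ and $V_\ell$ are independent. Hence
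$$p\ge\pi_v\min\{g_i(v),1-g_i(v)\}\ge\kappa .$$
For the last claim, take $T=S$ and $T=S^c$. ∎

We use the following result of [CKP+, CKK+]. If the lazy walk on $G$ has mixing time at most $\tau$, then $\pi$ can be computed whp, to entrywise error $1/N$, in time $m\operatorname{polylog}(n\tau N)$. Here the lazy walk has conductance at least $\kappa/2$, so the conductance bound on mixing time [Mi] gives $\tau=O(\kappa^{-2}\log(2/s))$.

**Proof of Theorem C.** Let $\zeta=\varepsilon\kappa/8$, and let $N$ be an integer chosen below. Compute an estimate $\hat\pi$ with error $1/N$. Give each edge of $G$ the weight $\lceil N\hat\pi_uP_{uv}\rceil$, which is within 2 of $NQ_{uv}$.

Since $NQ$ is Eulerian, the surpluses of in-weight over out-weight total at most $2m$. Route them to a fixed root along a spanning in-tree of $G$, and from the root to the deficits along a spanning out-tree. This gives an Eulerian integer matrix $A$, supported on $G$, with $|A_{uv}-NQ_{uv}|\le6m$. Each entry thus has relative error at most $6m/(N\kappa)$.

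Let $B$ be $A^{(\ell)}$ scaled to total weight 1. The stationary probability of a given $\ell$-step walk is formed from $O(\ell)$ weights and sums of weights, by multiplying and dividing. So for a suitable $N=\operatorname{poly}(n\ell/(\kappa\zeta))$,
$$(1-\zeta)W\le B\le(1+\zeta)W\quad\text{entrywise}. \tag{6}$$

By Theorem B, compute $H\approx_{\varepsilon/8}B$. Let $f$ equal $1_S$ on the left, and whichever of $1_S$ and $1_{S^c}$ gives less energy on the right. Then $\mathcal E_B(f)=2\mu_B(S)\le4\mu_W(S)$. Choose $g$ in the same way, with $1_T$ on the right. Since $(H-B)[f,g]=H(S,T)-B(S,T)$, we obtain for all $S,T$
$$
|H(S,T)-W(S,T)|\le\zeta\,W(S,T)+\frac\varepsilon4\sqrt{\mu_W(S)\mu_W(T)}. \tag{7}
$$

If the square root is nonzero, it is at least $\kappa/2$ by Lemma 7. The first term is then at most the second, which proves part 1.

Part 2 follows from (7) for the pairs $(S,S^c)$, $(S,S)$ and $(S^c,S^c)$, because $\mu_W(S^c)=\mu_W(S)$.

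The first claim of part 3 is (7) with a zero square root. If $G$ is Eulerian, take $A=G$; then (7) holds with $\zeta=0$. The case where $\pi$ is supplied is treated next. ∎

## 6. Two boundary cases

### 6.1 When the right side of (2) is zero

**Knowing $\pi$ exactly suffices.** Run the algorithm with $\zeta=\varepsilon\kappa/(40n^2)$. By (3) and (6), the bipartite graphs of $H$ and $W$ have the same components. In each component, the two sides have equal $\pi$-mass.

By Lemma 7, (3) and (6), every nonzero cut in the bipartite graph of $H$ has weight at least $\kappa/2$. So all edges of a maximum-weight spanning forest have weight at least $\kappa/(2n^2)$.

The margins of $H$ differ from $\pi$ by at most $2\zeta$ in total. Make them equal to $\pi$ by adjusting the forest edges, from the leaves inward. Each edge changes by at most $2\zeta$ and stays positive. The first term of (7) is replaced by at most $5n\zeta\le\varepsilon\kappa/8$, so part 1 still holds.

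Suppose $\mu_W(S)=0$. Then for $S'=S$ or $S'=S^c$, the edges with tail in $S$ are exactly those with head in $S'$, in both $W$ and $H$. Hence $H(S,T)=\pi(S'\cap T)=W(S,T)$. The case $\mu_W(T)=0$ is symmetric. So (2) holds for all pairs, and this implies part 2.

**Short weights cannot achieve equality in general.** With $T=[n]$, inequality (2) says that the stationary distribution of $H$ is $\pi$. We construct $2^{k^2}$ digraphs on $n=3k+1$ vertices, with $U,1/s=O(n)$, whose stationary distributions are all different.

The vertices are $r$, $u_i$ and $v_{j,b}$, for $i,j\in[k]$ and $b\in\{0,1\}$. Given $M\in\{0,1\}^{k\times k}$, add:

- unit edges from $r$ to every other vertex;
- unit edges $v_{j,b}\to r$ and $u_i\to v_{j,M_{ij}}$, for all $i,j,b$;
- a path $u_1\to\dots\to u_k\to r$ with weights $k$.

Scale $\pi$ so that $\pi(r)=3k$. All other masses then lie in $[1,2]$, and
$$\pi(u_i)=2-2^{1-i},\qquad\pi(v_{j,1})=1+\frac1k\sum_iM_{ij}(1-2^{-i}).$$
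The fractional part of $-k\pi(v_{j,1})$ is $\sum_iM_{ij}2^{-i}$, so $\pi$ determines $M$.

Some output must therefore have $\Omega(n^2)$ bits, already for $\ell=1$ and $\varepsilon=1/2$. A graph with $n\operatorname{polylog}n$ edges and weights of $\operatorname{polylog}n$ bits has too few.

### 6.2 Very small $\varepsilon$

If $\varepsilon\ge n^{-2}$, the term $\log(1/\varepsilon)$ in $L$ is $O(\log n)$, and the stated bounds follow. If $\varepsilon<n^{-2}$, the edge bounds are trivial. Since $n^3\le n/\varepsilon$, a running time of $n^3L^{O(1)}$ is then within the bounds of Theorems B and C.

To achieve it, replace Lemma 6 by direct rounding. Form the matrices $\Gamma_v$ from the integer factors $A,B$ themselves. Round their entries down to multiples of $1/k$, where $k=\lceil4n^2/\delta\rceil$, and restore the margins greedily.

The error in $\Gamma_v$ has zero margins and total absolute value at most $2n^2/k$. It is supported where $x_u,y_w\ge1$. There (5) gives $(f_u-\bar f)^2\le\mathcal E_{\Gamma_v}(f)$ and $(g_{w'}-\bar g)^2\le\mathcal E_{\Gamma_v}(g)$. So its $\|\cdot\|_{\Gamma_v}$-norm is at most $4n^2/k\le\delta$, and Lemma 1(a) finishes the step.
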